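# The exact phase transition of convex blind deconvolutional phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed, Aghasi and Hand proved that a convex program recovers two signals, lying in Gaussian subspaces of dimensions $k$ and $n$, from $m\gtrsim(k+n)\log^2m$ Fourier magnitudes of their convolution. We prove that $m\ge C(k+n)$ measurements suffice, simultaneously for all signals and with error linear in the noise. We then determine the asymptotically exact number of measurements for fixed signals. The program has a sharp phase transition at $m=\kappa_*(k+n)$, where $\kappa_*$ is given by a Gaussian variational problem.

## 1. Setting and results

Let $x_j\in\mathbb F^{n_j}\setminus\{0\}$ for $j=1,2$, where $n_1=k$ and $n_2=n$. Let $b_{j\ell}\in\mathbb K^{n_j}$, $\ell\le N$, be independent standard Gaussian vectors, whose entries have second absolute moment 1. We observe
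$$y_\ell=|b_{1\ell}^*x_1|\,|b_{2\ell}^*x_2|\,(1+\nu_\ell),\qquad |\nu_\ell|\le\varepsilon\le1 .$$
The program of [1], over positive semidefinite matrices with entries in $\mathbb F$, is
$$\min\ \operatorname{tr}X_1+\operatorname{tr}X_2\quad\text{subject to}\quad (b_{1\ell}^*X_1b_{1\ell})(b_{2\ell}^*X_2b_{2\ell})\ge y_\ell^2\quad(\ell\le N).\tag{P}$$
Its target is $X_j^\natural=\|x_1\|\|x_2\|\,x_jx_j^*/\|x_j\|^2$. Put $m=N\dim_{\mathbb F}\mathbb K$. We treat three cases $(\mathbb F,\mathbb K)$.

* $(\mathbb C,\mathbb C)$ is the convolution model with complex Gaussian subspaces.
* $(\mathbb R,\mathbb C)$ is the convolution model with real Gaussian subspaces and real signals, in which conjugate frequencies give the same measurement. Its one or two additional real frequencies do not affect the results (see the end of §7).
* $(\mathbb R,\mathbb R)$ is the model with independent real Gaussian rows.

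### Previous results

Ahmed, Aghasi and Hand [1] proved exact recovery of a fixed pair when $\varepsilon=0$ and $m\gtrsim(k+n)\log^2m$. Their journal paper [2] has the same sample size and adds a relative Frobenius error bound $44\sqrt\varepsilon$. To my knowledge these are the best guarantees for this problem.

Sharp thresholds are known for convex programs with Gaussian linear measurements [3], for PhaseMax [4], and for ellipsoid fitting, which has quadratically many rank-one constraints [5]. These results do not cover (P), which has linearly many constraints built from rank-one measurements.

### New results

**Theorem 1 (optimal order, all signals).** There are absolute constants $C,c>0$ with the following property. If $m\ge C(k+n)$, then with probability at least $1-e^{-cm}$, for all signals and all admissible noise vectors, every minimizer of (P) satisfies
$$\|X_1-X_1^\natural\|_*+\|X_2-X_2^\natural\|_*\le 82\,\varepsilon\,\|x_1\|\|x_2\|.\tag{1}$$

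To state the threshold we need some notation. A *design* consists of positive random variables $r=(r_1,r_2)$ and $\mathbb F$-linear maps $A_1,A_2$ from Hilbert spaces to $\mathbb K$-valued random variables. A *direction* $\theta=(z,\rho)$ consists of vectors $z_j$ and finite-rank operators $\rho_j=\sum_iv_{ji}v_{ji}^*\succeq0$ on those spaces. Write
$$|z|=\|z_1\|+\|z_2\|,\qquad \operatorname{tr}\rho=\operatorname{tr}\rho_1+\operatorname{tr}\rho_2,\qquad\|\theta\|=|z|+\operatorname{tr}\rho,$$
$$Q(\theta)=\sum_{j=1}^2\Big[\frac{2\operatorname{Re}A_jz_j}{r_j}+\frac{\sum_i|A_jv_{ji}|^2}{r_j^2}-\operatorname{tr}\rho_j\Big].$$
The random variable $Q(\theta)$ is linear in $\theta$.

**Definition.** Let $\gamma\in(0,\infty)^2$. Take $r_1,r_2$ to be moduli of standard $\mathbb K$-Gaussians and $\xi_1,\xi_2$ to be standard Gaussian vectors in $\mathbb K^d$, all independent, with $d<\infty$ arbitrary. A *$\gamma$-design* is a design $A_jv=(\xi_j+e_j)^{\mathsf T}v$ on $\mathbb F^d$, where $e_j$ is a function of $(r,\xi_1,\xi_2)$ and
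$$\mathbb E|e_j^{\mathsf T}v|^2\le\gamma_j\|v\|^2\quad\text{for all }v .$$
Let $\mathcal F$ be the set of $\gamma$ for which some $\gamma$-design has a direction with $Q(\theta)\ge1$ almost surely. This set is increasing in each coordinate. For $0<a<1$ put
$$\kappa_*(a)=\sup\{\kappa>0:(a/\kappa,(1-a)/\kappa)\in\mathcal F\}.$$

Below, "w.h.p." means with probability tending to 1.

**Theorem 2 (exact threshold).** Let the signals be deterministic, and let $m\to\infty$ with $(k/m,n/m)\to\gamma\in(0,\infty)^2$.

1. If $\gamma\notin\overline{\mathcal F}$, then w.h.p. (1) holds for all admissible noise, with 82 replaced by a constant $C(\gamma)$. In particular, noiseless recovery is exact and unique.
2. If $\gamma\in\mathcal F$ and $\varepsilon=0$, then w.h.p. the target is not a minimizer of (P).

Consequently, suppose $k/(k+n)\to a$ and $m/(k+n)\to\kappa$. The probability of exact recovery tends to 1 if $\kappa>\kappa_*(a)$ and to 0 if $\kappa<\kappa_*(a)$. Moreover,
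$$\max\{6.6\max(a,1-a),\ 29\min(a,1-a)\}\le\kappa_*(a)\le200\max(a,1-a).\tag{2}$$

The variational characterization is exact. I do not obtain a closed form for it, and the numerical bounds (2) are not optimized.

### Method and credit

We replace each Gaussian matrix by a limiting operator $T+\sqrt\gamma\,I$ on an $L^2$ space, apply convex duality there, and transfer the outcome to finite dimensions.

The transfer uses Bolthausen's conditioning technique [6], in a form similar to Lu's [7]. Applying the Sudakov–Fernique inequality after conditioning is an idea of Celentano [8]. The description of projections of a Gaussian point cloud as a Gaussian plus an $L^2$-bounded shift is related to the Wasserstein bounds of Montanari and Zhou [9].

We repeatedly use the scalar inequality
$$w|s+t|^2\le\frac{\tau w}{\tau-w}|s|^2+\tau|t|^2\qquad(0\le w<\tau).\tag{3}$$

## 2. Linearization

By homogeneity assume $\|x_j\|=1$. The *empirical design* lives on $\{1,\dots,N\}$ with uniform measure, and $\langle\cdot\rangle_N$ denotes the average over $\ell$. It is given by $r_{j\ell}=|b_{j\ell}^*x_j|$ and the maps
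$$(G_jv)_\ell=\overline{b_{j\ell}^*x_j}\;b_{j\ell}^*v/r_{j\ell},\qquad v\in x_j^\perp .$$
Rows with $r_{1\ell}r_{2\ell}=0$ are omitted. Write $Q_\ell(\theta)$ for the values of $Q$ in this design.

Give $\mathbb K^N$ the norm $\langle|f|^2\rangle_N^{1/2}$. For fixed signals, and in orthonormal bases over $\mathbb F$, the map $G_j$ is an $m\times(n_j-1)$ matrix of independent $\mathbb F$-Gaussians of variance $1/m$. The matrices $G_1,G_2$ and the array $r$ are independent.

**Lemma 3.**

(a) If $\varepsilon=0$ and some direction has $Q_\ell(\theta)>0$ for all $\ell$, then the target is not a minimizer.

(b) If $\min_\ell Q_\ell(\theta)\le-c\|\theta\|$ for all $\theta$, with $c>0$, then (1) holds with constant $2+8/c$.

*Proof.* (a) Normalize $(x_j+tz_j)(x_j+tz_j)^*+t\rho_j$ to have trace 1. The left side of constraint $\ell$ becomes $y_\ell^2(1+tQ_\ell+O(t^2))$. For small $t>0$ all nontrivial constraints are strict, so the matrices can be scaled down.

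(b) The constraints are invariant under $(X_1,X_2)\mapsto(tX_1,X_2/t)$, so a minimizer has equal traces, say $1+s$. Since $(1+\varepsilon)X^\natural$ is feasible, $s\le\varepsilon$. Write
$$X_j=(1+s-\operatorname{tr}\rho_j)x_jx_j^*+x_jz_j^*+z_jx_j^*+\rho_j,$$
with $z_j\perp x_j$ and $\rho_j\succeq0$ supported on $x_j^\perp$. Feasibility and the AM–GM inequality give
$$2+2s+Q_\ell(\theta)=\sum_j b_{j\ell}^*X_jb_{j\ell}/r_{j\ell}^2\ge2(1-\varepsilon).$$
Hence $c\|\theta\|\le2(s+\varepsilon)\le4\varepsilon$, and in particular $|s|\le\varepsilon$. The total nuclear-norm error is at most $2|s|+2\|\theta\|$. ∎

The form of the probability bound in Theorem 1 is optimal when $k\ge2$. For a fixed unit vector $v\perp x_1$, with probability $2^{-N}$ we have $|b_{1\ell}^*v|>r_{1\ell}$ for all $\ell$, and then (a) applies with $\rho_1=vv^*$. In particular, the failure probability $e^{-mt^2/2}$ stated in [1, 2] can hold only for bounded $t$.

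## 3. Proof of Theorem 1

We verify the hypothesis of Lemma 3(b) with $c=1/10$, for all signals at once. We may assume $\mathbb F=\mathbb K$ and $n_j\ge2$, because the hypothesis passes to real signals and to subspaces.

For an orthonormal pair $(x,u)$, consider the event
$$|b^*x-4|\le0.1,\qquad|b^*u+0.5|\le0.1.$$
Its probability is a positive constant. Conditionally on it, $b$ is subgaussian with an absolute constant. Its conditional second-moment matrix has norm at most 18, and the compression of that matrix to $x^\perp$ has norm at most 1.

Fix orthonormal pairs $(x_j^0,u_j^0)$, $j=1,2$, and let $S$ be the set of rows for which both events occur. Apply Chernoff's bound and subgaussian covariance estimation [10, Theorem 5.39 and Remark 5.40]. With probability at least $1-Ce^{-cN}$, we have $|S|\ge c_0N$, and both matrices $|S|^{-1}\sum_{S}b_{j\ell}b_{j\ell}^*$ are within $1/2$ of their conditional means in operator norm.

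Fix a small absolute constant $\delta>0$. For $N\ge C(k+n)$, a union bound gives these properties on a $\delta$-net of all such pairs of pairs, since the net has size $e^{O(k+n)}$. With the same order of probability, $\|\sum_\ell b_{j\ell}b_{j\ell}^*\|\le4N$.

Now take any unit signals and any direction. Write $z_j=\|z_j\|u_j$ with $(x_j,u_j)$ orthonormal, and pass to the nearest net point. At most $1600\delta^2N\le|S|/2$ rows have one of their four inner products changed by more than $0.1$. Remove these rows from $S$ to obtain $S'$. On $S'$,
$$r_{j\ell}\ge3.8,\qquad 2\operatorname{Re}\frac{b_{j\ell}^*u_j}{b_{j\ell}^*x_j}\le\frac{2(-2+0.8+0.1+0.04)}{4.2^2}<-\frac1{10}.$$
For a unit vector $v\perp x_j$, the average of $|b_{j\ell}^*v|^2$ over $S$ is at most $(1+5\delta)^2+\frac12\le2$. So the average of $|b_{j\ell}^*v|^2/r_{j\ell}^2$ over $S'$ is at most $4/3.8^2<1/2$. The average of $Q_\ell(\theta)$ over $S'$ is therefore at most $-|z|/10-\operatorname{tr}\rho/2$. ∎

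## 4. The region $\mathcal F$

Put $\chi=\min(r_1^2,r_2^2)$. Then $\chi/r_j^2\le1$, $\chi/r_j\le r_j$ and $\mathbb E\chi<1$. Consequently every $\gamma$-design satisfies
$$\mathbb E\chi|Q(\theta)|\le C_0(\gamma)\|\theta\|.\tag{4}$$
Write $Q_-=\max(-Q,0)$.

**Lemma 4.** If $\gamma\notin\overline{\mathcal F}$, there is $\mu>0$ such that $\mathbb E\chi Q(\theta)_-\ge2\mu\|\theta\|$ for every $\gamma$-design and every direction.

*Proof.* Choose $\eta\in(0,1/2]$ so small that $\gamma'\notin\mathcal F$, where $\sqrt{\gamma_j'}=(\sqrt{\gamma_j}+2\eta)/(1-\eta)$. Let $\|\theta\|=1$, and write $z_j=\|z_j\|u_j$ with $\|u_j\|=1$. Define
$$A_j'v=\frac{A_jv+\eta r_ju_j^*v}{1-\eta},\qquad z_j'=(1-\eta)(z_j-\eta\rho_ju_j),\qquad\rho_j'=(1-\eta)^2\rho_j .$$
This is a $\gamma'$-design. Expanding the squares gives
$$Q'(\theta')-Q(\theta)=\sum_j\big[2\eta\|z_j\|-\eta^2u_j^*\rho_ju_j+(2\eta-\eta^2)\operatorname{tr}\rho_j\big]\ge\eta .$$

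Let $t>\mathbb E\chi Q_-$. Add one coordinate to each block, with a new independent Gaussian $\zeta_j$ and the shift $(\gamma_j\chi Q_-/t)^{1/2}\zeta_j/|\zeta_j|$. This shift is orthogonal to the old shifts and has second moment at most $\gamma_j$, so we still have a $\gamma'$-design.

Give $\rho_j'$ the eigenvalue $t/\gamma_j$ on the new coordinate. This adds at least $\chi Q_-/r_j^2-t/\gamma_j$ in block $j$. The resulting value of $Q$ is at least $\eta-t(\gamma_1^{-1}+\gamma_2^{-1})$ almost surely. Since $\gamma'\notin\mathcal F$, this constant cannot be positive. So we may take $2\mu=\eta/(\gamma_1^{-1}+\gamma_2^{-1})$. ∎

**Lower bounds in (2).** Suppose functions $V_j(r)\ge0$ and constants $\lambda_j\ge0$, with $\lambda\neq0$, satisfy
$$\mathbb EV_j^2\le\gamma_j,\qquad\sum_j\lambda_j\big((1+V_j)^2/r_j^2-1\big)\ge0 .$$
Take $e_j=V_j\xi_j$, $z=0$ and $\rho_j=\lambda_jI_d/d$. Then $\mathbb E\chi Q_-\to0$ as $d\to\infty$, so $\gamma\in\overline{\mathcal F}$ by Lemma 4.

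Using only block $j$, with $V_j=(r_j-1)_+$, shows that
$$\gamma\notin\overline{\mathcal F}\ \Longrightarrow\ \gamma_j<\mathbb E(r_j-1)_+^2<\begin{cases}0.151,&\mathbb K=\mathbb R,\\0.090,&\mathbb K=\mathbb C.\end{cases}\tag{5}$$

Next take $\lambda_1=\lambda_2$ and $V_1=V_2=(\sqrt H-1)_+$, where $H=2/(r_1^{-2}+r_2^{-2})$.

* For $\mathbb K=\mathbb R$, the variable $r_j^{-2}$ is $\frac12$-stable, so $H$ has the law of $r_1^2/2$. Thus $\mathbb EV_j^2=3(1-\Phi(\sqrt2))-\sqrt2\,\Phi'(\sqrt2)<0.029$, where $\Phi$ is the normal distribution function.
* For $\mathbb K=\mathbb C$, the event $H>t$ implies $r_1^2,r_2^2>t/2$ and $r_1^2+r_2^2>2t$, which has probability $(1+t)e^{-2t}$. Hence
$$\mathbb EV_j^2\le\int_1^\infty(1-t^{-1/2})(1+t)e^{-2t}\,dt\le\int_1^\infty(t-1)e^{-2t}\,dt=e^{-2}/4.$$

Both values are below $1/29$. Together with (5), this gives the lower bounds.

**Upper bound in (2).** Consider a $\gamma$-design with $\gamma_1=\gamma_2=1/200$, and a direction with $z_j=\|z_j\|u_j$, $\|u_j\|=1$. Put
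$$\sigma_j=-\operatorname{sign}\operatorname{Re}\xi_j^{\mathsf T}u_j,\qquad P_0=\mathbb P(r_1,r_2>1),\qquad p=P_0^{-1}\mathbf 1_{\{r_1,r_2>1\}}\Big(1+\frac{\sigma_1+\sigma_2}2\Big).$$
Then $p\ge0$ and $\mathbb Ep=1$. Let $a_s=\mathbb E[r_1^{-s}\mid r_1>1]$ and $c_{\mathbb K}=\mathbb E|\operatorname{Re}\xi_j^{\mathsf T}u_j|$. To four decimals:

| $\mathbb K$ | $P_0$ | $a_1$ | $a_2$ | $a_4$ | $c_{\mathbb K}$ |
|---|---|---|---|---|---|
| $\mathbb R$ | .1007 | .7038 | .5251 | .3333 | .7979 |
| $\mathbb C$ | .1353 | .7579 | .5963 | .4037 | .5642 |

Cauchy–Schwarz gives
$$\mathbb E[(p/r_j)\operatorname{Re}A_ju_j]\le-a_1c_{\mathbb K}/2+\sqrt{1.5\,a_2\gamma_j/P_0}<0 .$$
By symmetry, conditioning on the signs does not change $\mathbb E|\xi_j^{\mathsf T}v|^2$. Apply (3) with $w=P_0p/r_j^2\le2$ and $\tau=6$, so that $\tau w/(\tau-w)\le w+w^2/4$. For unit $v$ this gives
$$\mathbb E[(p/r_j^2)|A_jv|^2]\le a_2+\tfrac38a_4+6\gamma_j/P_0<0.98 .$$
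Therefore $\mathbb EpQ\le0$, which rules out $Q\ge1$. So $(1/200,1/200)\notin\mathcal F$, and (2) follows.

## 5. The limiting design

Fix $\gamma$. Let $\Omega$ be the probability space generated by $r$ and by independent standard $\mathbb K$-Gaussians $\xi_{j,t,i}$, for $j=1,2$ and $t,i\ge1$. Let $\mathcal G_t$ be generated by $r$ and the Gaussians whose second index is at most $t$. View $\mathcal H=L^2(\Omega;\mathbb K)$ as a Hilbert space over $\mathbb F$. It is the orthogonal sum of
$$\mathcal H_0=L^2(\mathcal G_0),\qquad\mathcal H_t=L^2(\mathcal G_t)\ominus L^2(\mathcal G_{t-1})\quad(t\ge1).$$
Define an isometry $T_j:\mathcal H\to\mathcal H$ by sending an orthonormal basis of each $\mathcal H_t$ to $(\xi_{j,t+1,i})_{i\ge1}$. For any orthonormal family $(u_i)$, the variables $T_ju_i$ are independent standard Gaussians, independent of $r$. The *limiting design* is
$$A_j=T_j+\sqrt{\gamma_j}\,I.$$

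A *scheme* is a subspace $U=\operatorname{span}(u_1,\dots,u_d)\subset\mathcal H$ in which each $u_i$ is a function of $r$ and $(T_1u_s,T_2u_s)_{s<i}$. By Gram–Schmidt the $u_i$ may be taken orthonormal. Write $\sigma(U)=\sigma(r,T_1U,T_2U)$ and $f_U=\mathbb E[f\mid\sigma(U)]$. The following facts are immediate.

* $U\subset L^2(\sigma(U))$, and the limiting design restricted to $U$ is a $\gamma$-design.
* The sum of two schemes is a scheme.
* If $u\in L^2(\sigma(U))$, then $U+\mathbb Fu$ is a scheme.

It follows that the closure of the union of all schemes is $L^2(\mathcal A)$ for some $\sigma$-field $\mathcal A\supset\mathcal G_0$, and that this space is invariant under $T_1$ and $T_2$. By induction $\mathcal A$ contains every $\mathcal G_t$, so the union is dense. Thus, along the directed set of schemes, $f_U\to f$ and $\operatorname{dist}(f,U)\to0$ for every $f\in\mathcal H$.

Let $\mathcal C$ be the convex cone of directions supported on some scheme. The next lemma finds each scheme inside the empirical design. From now on $n_j/m\to\gamma_j$.

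**Lemma 5.** Fix a scheme $U$. On an enlarged probability space there are i.i.d. copies $\omega_1,\dots,\omega_N$ of $(r,(T_ju_i)_{j,i})$, whose $r$-components are those of the empirical design, with the following property. Write $\hat f=(f(\omega_\ell))_{\ell\le N}$ for $\sigma(U)$-measurable $f$, and let $P$ be the orthogonal projection onto $\hat U^\perp$. Under a random isometric identification $x_j^\perp=U\oplus\mathbb F^{n_j-1-d}$,
$$G_j(v\oplus v')=\widehat{A_jv}+E_jv+PZ_jv'.$$
Here $\|E_j\|\to0$ in probability, and $Z_j$ is a Gaussian matrix with entry variance $1/m$, independent of $(\omega_\ell)$.

*Proof.* We expose one column of each matrix at a time. Before step $i$, the unexposed part of block $j$ has the form $P_{i-1}Z$. Here $P_{i-1}$ projects off $\hat u_1,\dots,\hat u_{i-1}$, and $Z$ is Gaussian and independent of the past and of the other block's unexposed matrix. This holds initially with $P_0=I$.

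By the definition of a scheme, $\hat u_i$ is determined by the past. Let $a$ be the unit vector along $P_{i-1}\hat u_i$, which is nonzero w.h.p., and put $h=Z^*a$. Resample the component of $Z$ along $a$. This gives a Gaussian matrix $Z'$, independent of $h$ and the past, with
$$P_{i-1}Z=ah^*+P_iZ'.$$
Rotate the columns so that $h$ points along the first coordinate. The rotated $Z'$ is still Gaussian and independent of $h$ and the past. Declare its first column to be $\widehat{T_ju_i}$, and use its other columns as the next $Z$. The exposed column is
$$\|h\|a+P_i\widehat{T_ju_i}.$$
In probability, $\|h\|\to\sqrt{\gamma_j}$ and $\|a-\hat u_i\|\to0$ by the law of large numbers. Also $\|(I-P_i)\widehat{T_ju_i}\|\to0$, since $I-P_i$ has bounded rank and is independent of that column. ∎

## 6. Transferring dual certificates

**Lemma 6.** Fix a block and drop its index. Suppose $w\ge0$ is bounded and $\mathbb Ew|Av|^2\le\Lambda\|v\|^2$ on $\mathcal H$. For every $\Lambda'>\Lambda$ there is $\tau>\|w\|_\infty$ such that
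$$F(\tau):=\gamma\tau+\mathbb E\frac{\tau w}{\tau-w}=\Lambda',\tag{6}$$
and, for all sufficiently large schemes $U$,
$$\mathbb Ew_U|Av+e|^2\le\Lambda'\|v\|^2+\tau\|e\|^2\qquad\big(v\in U,\ e\in L^2(\sigma(U))\ominus U\big).\tag{7}$$

*Proof.* Take $U,v,e$ as in (7), and a bounded $\sigma(U)$-measurable $V\ge0$ with $\mathbb EV^2<\gamma$. Define
$$e_0=e/\sqrt\gamma,\qquad e_{i+1}=V\,Te_i/\sqrt\gamma,\qquad U_i=U+\operatorname{span}(e_0,\dots,e_{i-1}).$$
We claim that $e_i\in L^2(\sigma(U_i))\ominus U_i$ for all $i$. If this holds for $i$, then $Te_i$ is centered and independent of $\sigma(U_i)$. So $e_{i+1}$ is orthogonal to $L^2(\sigma(U_i))\supset U_{i+1}$, and the claim holds for $i+1$.

The $e_i$ are thus orthogonal, and $\|e_{i+1}\|^2=\|e_i\|^2\,\mathbb EV^2/\gamma$. Their sum $v'$ satisfies
$$v'\perp U,\qquad\|v'\|^2=\frac{\|e\|^2}{\gamma-\mathbb EV^2},\qquad Av'=e+(1+V)Tv'.$$
Apply the hypothesis to $v+v'$ and expand the square. The variable $Av+e$ is $\sigma(U)$-measurable, while $Tv'$ is Gaussian and independent of $\sigma(U)$. By Hölder's inequality, replacing $w$ by $w_U$ in the terms containing $Tv'$ costs at most $C\|w-w_U\|_4(\|v\|^2+\|v'\|^2)$, where $C$ depends only on $\gamma$ and $\|V\|_\infty$. Hence, as $U$ increases,
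$$\mathbb Ew_U|Av+e|^2+\|v'\|^2\,\mathbb Ew(1+V)^2\le(\Lambda+o(1))(\|v\|^2+\|v'\|^2).\tag{8}$$

For $\tau>\|w\|_\infty$ put $V^\tau=w/(\tau-w)$ and $\Delta(\tau)=\gamma-\mathbb E(V^\tau)^2$. The function $\Delta$ is continuous and nondecreasing, and it is positive exactly on an interval $(\tau_0,\infty)$. Direct calculation gives $\mathbb Ew(1+V^\tau)^2=F(\tau)-\tau\Delta(\tau)$. For fixed $\tau>\tau_0$, use $V=(V^\tau)_U$ in (8) to get
$$\mathbb Ew_U|Av+e|^2\le(\Lambda+o(1))\|v\|^2+\Big(\tau+\frac{\Lambda-F(\tau)}{\Delta(\tau)}+o(1)\Big)\|e\|^2.\tag{9}$$

For any $\delta>0$ and all large $U$, the set $\{w_U>\|w\|_\infty-\delta\}$ has positive measure. It supports a nonzero admissible $e$, because $\sigma(U)$ is nonatomic and $U$ is finite-dimensional. Taking this $e$ and $v=0$ in (9), and passing to the limit, yields
$$F(\tau)\le\Lambda+(\tau-\|w\|_\infty)\Delta(\tau).$$
As $\tau\downarrow\tau_0$, one of the last two factors tends to zero and the other stays bounded. Since $F$ is continuous and tends to infinity, some $\tau>\tau_0$ satisfies (6). For this $\tau$, (9) implies (7). ∎

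We also need a standard spectral edge bound. We include a proof that covers both fields.

**Lemma 7.** Let $Z$ be an $m\times n'$ Gaussian matrix over $\mathbb F$ with entry variance $1/m$, where $n'/m\to\gamma$. Let $\Sigma$ be deterministic with $0\preceq\Sigma\preceq\tau I$, and fix $\tau'>\tau$. Then
$$\|Z^*\Sigma Z\|\le\gamma\tau'+m^{-1}\operatorname{tr}\big[\tau'\Sigma(\tau'-\Sigma)^{-1}\big]+o_{\mathbb P}(1).$$

*Proof.* First let $\mathbb F=\mathbb R$. Let $g,h$ be independent Gaussian vectors of lengths $m,n'$ with entry variance $1/m$. Compare the processes $x^{\mathsf T}Zv$ and $x^{\mathsf T}g+\|x\|h^{\mathsf T}v$, where $\|v\|=1$ and $x$ ranges over the image of the unit ball under $\Sigma^{1/2}$. The second has larger increments. The Sudakov–Fernique inequality and (3) give
$$\mathbb E\|\Sigma^{1/2}Z\|\le\mathbb E\max_{\|f\|\le\|h\|}\|\Sigma^{1/2}(g+f)\|\le\Big(\frac{\tau'n'}m+\frac1m\operatorname{tr}\big[\tau'\Sigma(\tau'-\Sigma)^{-1}\big]\Big)^{1/2}.$$
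By Gaussian concentration, the $L^{2s}$ norm of $\|\Sigma^{1/2}Z\|$ exceeds its mean by $O(\sqrt{s/m})$. This proves the real case.

For $\mathbb F=\mathbb C$, diagonalize $\Sigma$ and expand $\mathbb E\operatorname{tr}(Z^*\Sigma Z)^s$. Each term is at most its real counterpart, because unbalanced complex moments vanish and $i!\le(2i-1)!!$. Bound the real trace by $n'$ times the $s$-th power of the norm, take $s=\lceil\log^2m\rceil$, and apply Markov's inequality. ∎

The next proposition is the main step. A certificate for the limiting design controls both the empirical design and every $\gamma$-design, including those that do not come from schemes.

**Proposition 8.** Suppose $0\le p\le\chi$ on $\Omega$, $\mu\ge0$, and $\mathbb EpQ(\theta)\le-\mu\operatorname{tr}\rho$ for all $\theta\in\mathcal C$. For every $\delta>0$ there is a scheme $U$ with the following properties.

(a) Every $\gamma$-design has a copy on an extension of $\Omega$, with the same $r$, in which $\mathbb Ep_UQ(\theta)\le-\mu\operatorname{tr}\rho+\delta\|\theta\|$ for all $\theta$.

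(b) In the coupling of Lemma 5, w.h.p. the empirical design satisfies $\langle\hat p_UQ(\theta)\rangle_N\le-\mu\operatorname{tr}\rho+\delta\|\theta\|$ for all $\theta$.

*Proof.* Put $q_j=p/r_j\in L^2$, $w_j=p/r_j^2\le1$ and $\Lambda=\mathbb Ep-\mu$. Taking $\rho=0$ and then $z=0$ in the hypothesis, and using density, we get
$$\langle q_j,A_jv\rangle=0,\qquad\mathbb Ew_j|A_jv|^2\le\Lambda\|v\|^2\qquad(v\in\mathcal H).$$
Apply Lemma 6 to each block with $\Lambda'=\Lambda+\delta/3$. Choose $U$ so large that (7) holds for both blocks and $\sqrt{\gamma_j}\operatorname{dist}(q_j,U)\le\delta/3$. Dropping the block index and using Jensen's inequality, we have
$$\langle q_U,Av\rangle=0\ \ (v\in U),\qquad\sqrt\gamma\operatorname{dist}(q_U,U)\le\frac\delta3,\qquad\gamma\tau+\mathbb E\frac{\tau w_U}{\tau-w_U}\le\Lambda'.\tag{10}$$

**(a)** Let the given design have dimension $d'$, shifts $e_j(r,\xi_1,\xi_2)$ and maps $A'_j$. Take standard Gaussian vectors $\zeta_1,\zeta_2$, independent of each other and of $\Omega$. For a pair of contractions $K_j:\mathbb F^{d'}\to U$, define $\xi_j^K$ by
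$$(\xi_j^K)^{\mathsf T}a=T_jK_ja+\zeta_j^{\mathsf T}(I-K_j^*K_j)^{1/2}a .$$
For every $K$, the triple $(r,\xi_1^K,\xi_2^K)$ has the required law. With $\Pi_U$ the orthogonal projection onto $U$, the maps
$$a\longmapsto\gamma_j^{-1/2}\,\Pi_U\big[e_j(r,\xi_1^K,\xi_2^K)^{\mathsf T}a\big]$$
form another pair of contractions. They depend continuously on $K$. Indeed, $\xi^K$ is continuous in $K$ and has a fixed law, and $e_j$ can be approximated in $L^2$ by bounded continuous functions. Brouwer's theorem gives a fixed point, and we use the corresponding copy of the design.

Fix a block and a unit vector $a$. Put $v=Ka$ and $s=1-\|v\|^2$. The fixed-point property gives
$$A'a=Av+\zeta+e,\qquad e\perp U,\qquad\|e\|^2\le\gamma s,$$
where $\zeta$ is a centered Gaussian of variance $s$, independent of $\Omega$. Split $e=e_U+e'$. Then $e_U\perp U$, and $\zeta+e'$ has conditional mean zero given $\sigma(U)$. By (7), (3) and (10),
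$$\begin{aligned}\mathbb Ew_U|A'a|^2&=\mathbb Ew_U|Av+e_U|^2+\mathbb Ew_U|\zeta+e'|^2\\&\le\Lambda'\|v\|^2+\tau\|e\|^2+s\,\mathbb E\frac{\tau w_U}{\tau-w_U}\le\Lambda'.\end{aligned}$$
Also $|\langle q_U,A'a\rangle|=|\langle q_U,e\rangle|\le\delta/3$. Since $\mathbb Ep_U=\mathbb Ep$, these two bounds prove (a).

**(b)** Fix a block. By (10) and the law of large numbers, $\langle\hat q_U,\widehat{Av}\rangle\to0$ uniformly over unit $v\in U$. Moreover $\|Z^*P\hat q_U\|\to\sqrt\gamma\operatorname{dist}(q_U,U)$ in probability. Lemma 5 therefore gives
$$\|G^*\hat q_U\|\le\delta/3+o_{\mathbb P}(1).\tag{11}$$

We next prove an empirical version of (7). For $v\in U$, let $e(v)$ maximize the strongly concave functional $\mathbb E[w_U|Av+e|^2-\tau|e|^2]$ over $L^2(\sigma(U))\ominus U$. The maximizer is linear in $v$, and stationarity says that
$$g(v):=w_U(Av+e(v))-\tau e(v)\in U .$$
By pointwise concavity, every scalar $t\in\mathbb K$ satisfies
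$$w_U|Av+t|^2-\tau|t|^2\le w_U|Av+e(v)|^2-\tau|e(v)|^2+2\operatorname{Re}\big[\overline{g(v)}\,(t-e(v))\big].$$
For $f\in\mathbb K^N$, evaluate this at $\omega_\ell$ with $t=(Pf)_\ell$ and average over $\ell$. The term on the right containing $t$ vanishes, because $\widehat{g(v)}\in\hat U$. What remains is a quadratic form in $v$ whose finitely many coefficients obey the law of large numbers. By (7) and $g(v)\perp e(v)$, its limit is at most $\Lambda'\|v\|^2$. Thus, uniformly in $v$ and $f$,
$$\|\hat w_U^{1/2}(\widehat{Av}+Pf)\|^2\le(\Lambda'+o_{\mathbb P}(1))\|v\|^2+\tau\|f\|^2 .$$

Put $\Lambda''=\Lambda'+\delta/3$. W.h.p. the formula
$$\langle f,\Sigma f\rangle=\max_{v\in U}\big\{\|\hat w_U^{1/2}(\widehat{Av}+Pf)\|^2-\Lambda''\|v\|^2\big\}$$
defines an operator with $0\preceq\Sigma\preceq\tau I$. It depends only on $(\omega_\ell)$, so it is independent of $Z$. It equals $P\hat w_UP$ plus an operator of rank at most $d$, so it differs from multiplication by $\hat w_U$ by rank at most $3d$.

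Take $\tau'>\tau$ with $\gamma(\tau'-\tau)<\delta/3$. Lemma 7, eigenvalue interlacing, the law of large numbers and (10) give, w.h.p.,
$$\|Z^*\Sigma Z\|\le\gamma\tau'+\mathbb E\frac{\tau'w_U}{\tau'-w_U}+o_{\mathbb P}(1)\le\Lambda''.$$
Taking $f=Zv'$ in the definition of $\Sigma$ and using Lemma 5, we obtain
$$\|\hat w_U^{1/2}G\|^2\le\Lambda''+o_{\mathbb P}(1).$$
Together with (11) and $\langle\hat p_U\rangle_N\to\mathbb Ep$, this proves (b). ∎

## 7. Proof of Theorem 2

We use Sion's minimax theorem [11] in the following form: for a separately continuous, separately affine function on a product of two convex sets, one of them compact, the order of optimization can be exchanged. We apply it to $\mathcal C$ and to weights $p=\chi\pi$, where $\pi$ ranges over a weak-* compact order interval in $L^\infty(\Omega)$. The required continuity holds because $\theta\mapsto\chi Q(\theta)$ is continuous into $L^1$.

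### Failure

Let $\gamma\in\mathcal F$. We first show that
$$\inf_{\theta\in\mathcal C}\mathbb E\chi(1-Q(\theta))_+=0.\tag{12}$$
Otherwise, minimax gives $0\le p\le\chi$ and $c>0$ with $\mathbb Ep(1-Q(\theta))\ge c$ on $\mathcal C$. Since $\mathcal C$ is a cone, $\mathbb Ep\ge c$ and $\mathbb EpQ\le0$ on $\mathcal C$. Take a $\gamma$-design and a direction $\theta_0$ with $Q(\theta_0)\ge1$. Proposition 8(a) with $\mu=0$ gives
$$c\le\mathbb Ep_U\le\mathbb Ep_UQ(\theta_0)\le\delta\|\theta_0\|$$
for every $\delta>0$. This contradiction proves (12).

Let $\gamma_{\min}=\min_j\gamma_j$. Choose $\theta\in\mathcal C$ with $\mathbb E\chi(1-Q)_+<\gamma_{\min}/4$, and transport it to the empirical design by Lemma 5. By the law of large numbers and Cauchy–Schwarz, w.h.p. $\langle\chi(1-Q)_+\rangle_N<\gamma_{\min}/4$.

It remains to repair the violated rows. W.h.p. every row functional $v\mapsto(G_jv)_\ell$ has squared norm at least $n_j/3$. For each $\ell$, choose the block $j$ with $r_{j\ell}^2=\chi_\ell$ and a unit vector $v_\ell$ attaining that norm. Add
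$$3n_j^{-1}\chi_\ell(1-Q_\ell)_+\,v_\ell v_\ell^*$$
to $\rho_j$. These additions raise the quadratic term in each row $\ell$ by at least $(1-Q_\ell)_+$. Their total trace is at most $3/4+o(1)$. The new direction therefore has $Q_\ell\ge1/4-o(1)$ in every row, and Lemma 3(a) applies.

### Success

Let $\gamma\notin\overline{\mathcal F}$. Take $\mu$ from Lemma 4 and put $\eta=\min(1,\mu/C_0)$. By (4), on $\mathcal C$ we have
$$\max_{\eta\chi\le p\le\chi}\big(-\mathbb EpQ\big)=\mathbb E\chi Q_--\eta\,\mathbb E\chi Q_+\ge\mu\|\theta\|\ge\mu\operatorname{tr}\rho .$$
Minimax, applied to $-\mathbb EpQ-\mu\operatorname{tr}\rho$, yields a single weight $\eta\chi\le p\le\chi$ that satisfies the hypothesis of Proposition 8. Note that also $\eta\chi\le p_U\le\chi$.

We need two crude estimates. There are constants $c_1,C_1>0$ such that w.h.p., for all $z$ and $\rho$,
$$\langle\chi|Q(0,\rho)|\rangle_N\le C_1\operatorname{tr}\rho,\qquad\langle\chi|Q(z,0)|\rangle_N\ge c_1|z|.\tag{13}$$
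The first holds because $\|G_j\|$ and $\langle r_j^2\rangle_N$ are bounded w.h.p. For the same reason, the left side of the second is $O(1)$-Lipschitz in $z$.

To prove the second, note that by (5) the real dimension of the space of $z$ is at most $0.4N$ for large $N$. For a large constant $R$, w.h.p. at least $N/2$ rows have both $r_{j\ell}\in[1/R,R]$. Condition on $r$ and fix $|z|=1$. On those rows, the variables $\chi_\ell Q_\ell(z,0)$ are independent Gaussians with variances bounded below. The volume bound for an $\ell_1$-ball gives
$$\mathbb P\big(\langle\chi|Q(z,0)|\rangle_N\le2s\big)\le(Cs)^{N/2}$$
for small $s$. A union bound over a net of size $(C'/s)^{0.4N}$ proves (13) with $c_1=s$, once $s$ is a small enough constant.

Now apply Proposition 8(b). Given any direction $\theta$, let $t=\max_\ell Q_\ell(\theta)_-$. W.h.p. $\langle\chi\rangle_N\le1$, so $\langle\hat p_UQ_-\rangle_N\le t$. It follows that
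$$\mu\operatorname{tr}\rho\le t+\delta\|\theta\|.$$
Using (13) and $|Q|=Q+2Q_-$, we also have
$$\eta\,(c_1|z|-C_1\operatorname{tr}\rho)\le\langle\hat p_U|Q|\rangle_N\le2t+\delta\|\theta\|.$$
Hence $\|\theta\|\le C_2(t+\delta\|\theta\|)$, where $C_2$ does not depend on $\delta$. Choose $\delta=1/(2C_2)$. Then w.h.p. $\min_\ell Q_\ell(\theta)\le-\|\theta\|/(2C_2)$ for all $\theta$, and Lemma 3(b) proves part 1.

Finally, $\mathcal F$ is increasing, so any point strictly larger in both coordinates than a point of $\overline{\mathcal F}$ lies in $\mathcal F$. Thus $(a/\kappa,(1-a)/\kappa)$ lies in $\mathcal F$ when $\kappa<\kappa_*(a)$ and outside $\overline{\mathcal F}$ when $\kappa>\kappa_*(a)$. This gives the threshold statement. ∎

**The real frequencies.** The proof of Lemma 3(b) needs its hypothesis only on a subset of the rows, so additional measurements do not affect the positive results. In particular, Theorem 1 also covers complex signals in real Gaussian subspaces. In the failure proof, the one or two real Fourier rows are independent of the transported direction. Their deficits $\chi_\ell(1-Q_\ell)_+$ are therefore $O_{\mathbb P}(1)$, and the same repair handles them at an extra trace cost of $o_{\mathbb P}(1)$.
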